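# Absence of quasi-local conserved charges with fast exponential tails in the Fredkin spin chain and its deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fredkin spin chain and its deformations are known to have no nontrivial conserved charges of finite range. Whether they have quasi-local charges, whose terms extend over arbitrarily many sites, has remained open. We exclude all such charges whose tails decay faster than an explicit exponential. For the Fredkin chain, if the terms of length $\ell$ in a conserved charge have norm $O(\theta^\ell)$ with $\theta<1/6$, then the charge is a linear combination of the Hamiltonian and the magnetization. No translation invariance or other symmetry is assumed. For every deformation parameter $t>0$, the same holds with $\theta<1/(6\max\{t,1/t\})$. We also exclude boundary charges with such tails. The proof combines the diffraction of three magnons with an estimate that is uniform in the number of magnons.

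## I. Introduction

Conserved charges determine which features of an initial state survive unitary evolution. Charges of finite range do not always give the whole list. The XXZ chain also has quasi-local charges, whose densities have exponentially decaying tails, and these are needed to describe its transport and stationary states [1,2]. A proof that a model has no local charges therefore leaves room for further conservation laws.

Shiraishi introduced a rigorous method for excluding local charges [3]. It has since been applied to many models [4–6], and Hokkyo reduced it to a finite test for a broad class of chains [7]. The method starts from the longest operator strings in a candidate charge. A quasi-local charge has no longest strings, so the method does not apply to it. Quasi-local charges have been searched for numerically [8]. The recent genericity theorem of De Roeck, Hannani and Mehta concerns finite range and lists the quasi-local case as open [9].

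The Fredkin chain [10] and its deformation [11] are frustration-free spin-1/2 chains with three-site interactions. Fan, Hao, Chen, Zhang, Wang and Korepin proved that the periodic Fredkin chain of $N$ sites has no charges of range $4\le k\le N/2$ [12]. They also treated boundary charges and truncated Hamiltonians, and they asked whether quasi-local charges exist. The same group later excluded local charges in the deformed chain using Hokkyo's test [13]. Local charges have also been excluded in the related Motzkin chains [14,15]. All these results require finite range.

In this work we answer the question of Ref. [12] for all tails below an explicit exponential threshold, and for every value of the deformation. For the original chain, the result covers tails $7^{-\ell}$ in operator norm and tails $9^{-\ell}$ in the normalized Hilbert–Schmidt norm of Ref. [1]. It contains the absence of charges of every finite range on the infinite chain. More slowly decaying tails are not covered.

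We use several established ideas. The link between higher charges and nondiffractive scattering is classical [16,17], and three-body defects of Bethe wave functions were studied in Refs. [18,19]. Our functional equation is an instance of the kernel method for walks in a quadrant [20]. Exponential weights are a standard tool for Schrödinger operators [21,22]. Everything needed here is proved below.

The paper is organized as follows. Section II introduces the model, the charges and the proof idea. Section III determines how a charge acts on one magnon. Section IV proves the main result, Theorem 2. Section V treats open boundaries, and Sec. VI concludes. The three-magnon calculations are collected in the Appendix.

## II. Preliminary

### A. Model

For $t>0$, the Hamiltonian is $H=\sum_jH_j$, where $H_j$ acts on the sites $j,j+1,j+2$ as

$$
H_j=|\phi^+\rangle\langle\phi^+|+|\phi^-\rangle\langle\phi^-|,
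$$

$$
|\phi^+\rangle=t^{-1/2}|{\uparrow\uparrow\downarrow}\rangle-t^{1/2}|{\uparrow\downarrow\uparrow}\rangle,\qquad
|\phi^-\rangle=t^{-1/2}|{\uparrow\downarrow\downarrow}\rangle-t^{1/2}|{\downarrow\uparrow\downarrow}\rangle. \tag{1}
$$

At $t=1$ this is the Hamiltonian of Ref. [12]. For general $t$ it is a multiple of that of Refs. [11,13]. We set

$$
\nu=t+t^{-1},\qquad \sigma=t-t^{-1},\qquad \tau=\max\{t,t^{-1}\}.
$$

We call a down spin a *magnon* and write $n_j=|{\downarrow}\rangle\langle{\downarrow}|_j$. The magnon number $M=\sum_jn_j$ is conserved. We call an adjacent pair $\uparrow\downarrow$ a *peak*. Equation (1) gives two rules.

1. A magnon hops across the bond $(j,j+1)$ with amplitude $-(1-n_{j-1}+n_{j+2})$.
2. The diagonal part of $H$ is a sum over peaks. The left neighbor of a peak contributes $t^{-1}$ if it is $\uparrow$ and $t$ if it is $\downarrow$. The right neighbor contributes $t$ if it is $\uparrow$ and $t^{-1}$ if it is $\downarrow$.

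A configuration is a finite set $x=\{x_1<\dots<x_m\}$ of magnon positions. Its *gaps* are $x_{i+1}-x_i-1$, and its diameter is $d(x)=x_m-x_1$. The empty configuration has zero energy. A one-magnon wave $w^{x}$ has energy $\varepsilon(w)=\nu-w-w^{-1}$.

### B. Quasi-local charges

On the infinite chain, consider a formal sum over finite intervals,

$$
Q=\sum_Iq_I,\qquad \|q_I\|\le C\theta^{|I|}. \tag{2}
$$

Here $q_I$ is a complex linear combination of Pauli strings whose outermost nontrivial factors lie at the ends of $I$. We call $Q$ *$\theta$-quasi-local*. Multiples of the identity are dropped throughout.

The normalized Hilbert–Schmidt norm satisfies $\|q_I\|\le2^{|I|/2}\|q_I\|_{\rm HS}$. Hence Hilbert–Schmidt decay with base $\theta/\sqrt2$ implies Eq. (2).

Expand $[H,q_I]=\sum_Jr_{I,J}$ in the same way. The ends of $J$ lie within two sites of those of $I$, and $\|r_{I,J}\|\le C|I|\theta^{|I|}$. We call $Q$ *conserved* if the finite sum $\sum_Ir_{I,J}$ vanishes for every $J$.

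From now on we fix

$$
\theta<\theta_1<\frac1{6\tau}. \tag{3}
$$

The larger base $\theta_1$ absorbs polynomial factors. The constant $C$ may change from line to line and may depend on the number of magnons.

### C. Magnon expansion

For a finite set $u$, let $S^-_u=\prod_{j\in u}|{\downarrow}\rangle\langle{\uparrow}|_j$ and $S^+_u=(S^-_u)^\dagger$. The operators $S^-_uS^+_v$ with $u,v\subset I$ form a basis of the operators on $I$. The coefficient of $S^-_uS^+_v$ in $q_I$ is

$$
\sum_{r\subset u\cap v}(-1)^{|r|}\langle u\setminus r|q_I|v\setminus r\rangle .
$$

Summing over $I\supset u\cup v$ gives

$$
Q=\sum_{u,v}\Gamma(u,v)S^-_uS^+_v,\qquad |\Gamma(u,v)|\le C\,2^{|u\cap v|}\theta^{d(u\cup v)}, \tag{4}
$$

where we set $\Gamma(\emptyset,\emptyset)=0$. Write $\Gamma_{m,n}$ for the block with $|u|=m$ and $|v|=n$. The matrix of $Q$ between configurations is

$$
Q(x,y)=\sum_{r\subset x\cap y}\Gamma(x\setminus r,y\setminus r)
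=\sum_I\big(\langle x|q_I|y\rangle-\delta_{xy}\langle\emptyset|q_I|\emptyset\rangle\big). \tag{5}
$$

**Lemma 1.** *If $Q$ is conserved, then the matrix (5) commutes with $H$. If all blocks $\Gamma_{m,n}$ vanish, then $Q=0$.*

*Proof.* Since $\langle\emptyset|[H,q_I]|\emptyset\rangle=0$,

$$
(HQ-QH)(x,y)=\sum_{I,J}\big(\langle x|r_{I,J}|y\rangle-\delta_{xy}\langle\emptyset|r_{I,J}|\emptyset\rangle\big).
$$

Only intervals $J$ that meet $x\cup y$ contribute, so the sum converges absolutely. Summing over $I$ first gives zero.

Now suppose that all blocks vanish, and let $O$ be a one-site Pauli matrix. The series $\sum_I[q_I,O]$ converges in norm and has zero matrix elements, so it is zero. Every Pauli string that anticommutes with $O$ therefore has coefficient zero in $Q$. Every nontrivial string anticommutes with some $O$. ∎

Since $H$ conserves $M$, the blocks with a fixed value of $m-n$ together define a matrix that commutes with $H$.

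### D. Proof idea

We study the lowest nonzero block of a charge, in place of its longest strings. Section III shows that scattering of two and three magnons forces $\Gamma_{1,0}$, $\Gamma_{0,1}$ and $\Gamma_{1,1}$ to be those of $\alpha H+\beta M$.

After this combination is subtracted, the lowest remaining block is concentrated on configurations in which all magnons are close together. Section IV shows that such a block cannot commute with $H$. The estimate used there involves only the two leftmost gaps. This is why one threshold works for every number of magnons.

## III. Absence of higher charges in the one-magnon sector

**Theorem 1.** *Let $Q$ be a translation-invariant, conserved, $\theta$-quasi-local charge with $\theta<1/(6\tau)$. Then $\Gamma_{1,0}=\Gamma_{0,1}=0$, and $\Gamma_{1,1}$ equals the corresponding block of $\alpha H+\beta M$ for some constants $\alpha,\beta$.*

### A. Two-magnon scattering

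For nonzero complex numbers $w_i,w_j$, define

$$
\lambda_{ij}=\frac{2}{w_i+w_i^{-1}+w_j+w_j^{-1}-2t},\qquad
c_{ij}=\sigma+w_i+w_j^{-1}-2\lambda_{ij}. \tag{6}
$$

We call a pair *regular* if $|w_i|=|w_j|=1$, $w_i\ne w_j$, $w_iw_j\ne-1$, and $\lambda_{ij}$ is finite. For such a pair,

$$
c_{ji}-c_{ij}=(w_j-w_i)\big(1+(w_iw_j)^{-1}\big)\ne0 .
$$

Let $e_{ij}(x)=w_i^{x_1+2}w_j^{x_2}$ when the gap is positive, and let $e_{ij}(x)=\lambda_{ij}(w_iw_j)^{x_2}$ when it is zero. By the two rules, $(H-\varepsilon(w_i)-\varepsilon(w_j))e_{ij}$ vanishes except at gap one, where it equals $c_{ij}(w_iw_j)^{x_2}$. Hence

$$
\Psi_{ij}=c_{ji}e_{ij}-c_{ij}e_{ji} \tag{7}
$$

is an eigenfunction. For a regular pair, it does not tend to zero at large gap.

At fixed translation eigenvalue $w_iw_j$, the eigenvalue equation is a three-term recursion in the gap, starting at gap zero. Its off-diagonal coefficients have moduli $2$ and $|1+w_iw_j|\ne0$. Thus $\Psi_{ij}$ is its only solution, up to a factor.

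**The blocks $\Gamma_{1,0}$ and $\Gamma_{0,1}$.** The block $\Gamma_{1,0}$ is a constant $\gamma_0$, and conservation gives $\varepsilon(1)\gamma_0=0$. So $\gamma_0=0$ unless $t=1$.

For $t=1$, apply the part of $Q$ that adds one magnon to the wave $w^x$, with $w=e^{i\pi/3}$. The result is a two-magnon eigenfunction with energy $\varepsilon(w)$ and translation eigenvalue $w$. At large gap it approaches $\gamma_0(w^{x_1}+w^{x_2})$.

It must be a multiple of $\Psi_{12}$ with $(w_1,w_2)=(w,1)$. If $\gamma_0\ne0$, this requires $w^2c_{21}+c_{12}=0$. However, Eq. (6) gives

$$
w^2c_{21}+c_{12}=(w+1)^2-\frac{4(w^2+1)}{w+w^{-1}}=(w-1)^2\ne0 .
$$

Therefore $\Gamma_{1,0}=0$. The same argument for $Q^\dagger$ gives $\Gamma_{0,1}=0$.

**The number-conserving part.** For the rest of this section, $Q$ denotes the number-conserving part of the charge. By Eq. (4), it acts on bounded functions in each magnon sector. On one magnon it multiplies $w^x$ by a function $q(w)$ that is analytic near $|w|=1$.

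For a regular pair, $(Q-q(w_i)-q(w_j))\Psi_{ij}$ solves the same recursion as $\Psi_{ij}$ and tends to zero at large gap. It therefore vanishes:

$$
Q\Psi_{ij}=\big(q(w_i)+q(w_j)\big)\Psi_{ij}. \tag{8}
$$

### B. Three-magnon diffraction

For a triple $w=(w_1,w_2,w_3)$, put

$$
\Lambda=w_1w_2w_3,\qquad s=\sum_i(w_i+w_i^{-1}),\qquad E=3\nu-s .
$$

The triples with given $(\Lambda,s)$ form a *shell*. We call a triple regular if its three pairs are regular.

We consider functions with $f(x+1)=\Lambda f(x)$, where $|\Lambda|=1$. Such a function is determined by its values on the configurations

$$
(a,b)=\{-2-a,\,0,\,2+b\},\qquad \mathsf L_b=\{-1,0,2+b\},\qquad \mathsf R_a=\{-2-a,1,2\},
$$

$$
\mathsf A=\{-1,1,2\},\qquad \mathsf B=\{0,1,2\},\qquad a,b\ge0 .
$$

On these representatives $H$ is a Hermitian matrix, written out in the Appendix. Define

$$
e_w(a,b)=w_1^{-a}w_3^{b},\quad e_w(\mathsf L_b)=\lambda_{12}w_3^b,\quad e_w(\mathsf R_a)=\lambda_{23}w_1^{-a},\quad e_w(\mathsf A)=e_w(\mathsf B)=0 .
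$$

Substitution gives, also for complex $w_i$,

$$
\begin{aligned}
(H-E)e_w={}&c_{12}\sum_{b\ge0}w_3^b|0,b\rangle+c_{23}\sum_{a\ge0}w_1^{-a}|a,0\rangle\\
&+(\sigma+w_3^{-1})\lambda_{12}|\mathsf L_0\rangle+w_1\lambda_{23}|\mathsf R_0\rangle-(\lambda_{12}+\lambda_{23})|\mathsf A\rangle .
\end{aligned} \tag{9}
$$

The two infinite sums cancel in the Bethe combination

$$
\Psi_w=\sum_{(ijk)\in S_3}\operatorname{sgn}(ijk)\,c_{ji}c_{ki}c_{kj}\;e_{(w_i,w_j,w_k)} .
$$

Thus the defect $\delta_w=(H-E)\Psi_w$ is supported on the three configurations $\mathsf L_0,\mathsf R_0,\mathsf A$. The Appendix shows that

$$
\Delta(w)=\delta_w(\mathsf L_0)-\delta_w(\mathsf R_0)
$$

is a nonzero rational function of $w$, for every $t>0$.

Let $\mathcal D$ be the space of functions with translation eigenvalue $\Lambda$ that satisfy $|f(x)|\le C\theta_1^{G(x)}$, where $G(x)$ is the larger of the two gaps. The next lemma says that no correction in $\mathcal D$ can remove the defect.

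**Lemma 2.** *There is a neighborhood $\mathcal U$ of $(\Lambda,s)=(i,0)$ with the following property. If $w$ is regular, $(\Lambda,s)\in\mathcal U$ and $\Delta(w)\ne0$, then $\delta_w\notin(H-E)\mathcal D$.*

*Proof.* Suppose that $(H-E)\xi=\delta$, where $\delta=\delta_w$ and $\xi\in\mathcal D$. Keep $(\Lambda,s)$ and $\delta$ fixed, and let $w$ now vary over the complex shell. The functions

$$
\Phi_L(\zeta)=\sum_b\overline{\xi(0,b)}\,\zeta^b,\qquad \Phi_R(\zeta)=\sum_a\overline{\xi(a,0)}\,\zeta^a
$$

are analytic for $|\zeta|<6\tau$. Pairing Eq. (9) with $\xi$ and using Hermiticity gives

$$
c_{12}\Phi_L(w_3)+c_{23}\Phi_R(w_1^{-1})+(\kappa_1+\kappa_2w_3^{-1})\lambda_{12}+(\kappa_3+\kappa_4w_1)\lambda_{23}=0, \tag{10}
$$

where

$$
\bar\kappa_1=\sigma\xi(\mathsf L_0)-\xi(\mathsf A)-\delta(\mathsf L_0),\qquad \bar\kappa_2=\xi(\mathsf L_0),
$$

$$
\bar\kappa_3=-\xi(\mathsf A)-\delta(\mathsf R_0),\qquad \bar\kappa_4=\xi(\mathsf R_0).
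$$

The pairing converges absolutely whenever

$$
\max\{1,|w_1|^{-1}\}\,\max\{1,|w_3|\}\le6\tau. \tag{11}
$$

We first show that $\Phi_L=0$. With $\omega=1/w_3$ and $w_2=\Lambda\omega/w_1$, the shell equation reads

$$
(1+w_1/\Lambda)+\omega(w_1+w_1^{-1}-s)+\omega^2(1+\Lambda/w_1)=0 .
$$

At $(\Lambda,s)=(i,0)$, it has the root $w_1=-i$ for every $\omega$. The derivative with respect to $w_1$ at this root is $i(\omega-i)^2$, which is nonzero on the closed disc $|\omega|\le1/(5\tau)$. On this branch, $w_2=-\omega$ and $\lambda_{23}=-1/t$. Moreover,

$$
|\lambda_{12}|=\frac{2}{|2t+w_3+w_3^{-1}|}<1,\qquad
|\omega c_{12}+1|=|\omega|\,|\sigma-i-2\lambda_{12}|\le\frac45 .
$$

By the implicit function theorem and compactness, the branch persists for $(\Lambda,s)$ in a small neighborhood $\mathcal U$. We choose $\mathcal U$ so that, on the whole disc,

- $w_1,\lambda_{12},\lambda_{23},c_{23}$ and $\omega c_{12}$ are analytic in $\omega$;
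- $|w_1+i|<1/20$ and $\omega c_{12}\ne0$.

Condition (11) then holds on the annulus $5\tau<|w_3|<5.5\tau$. There, Eq. (10) expresses $\Phi_L(w_3)$ as $\omega$ times a function that is analytic on the disc. So $\Phi_L$ extends to an entire function that vanishes at infinity. Liouville's theorem gives $\Phi_L=0$.

The mirror argument uses $|w_1|\le1/(5\tau)$ and the branch with $w_3\approx-i$ and $w_2\approx-1/w_1$. At $(\Lambda,s)=(i,0)$ it has

$$
|w_1c_{23}+1|=|w_1|\,|\sigma+i-2\lambda_{23}|\le\frac45 .
$$

After shrinking $\mathcal U$, it gives $\Phi_R=0$.

Now return to the original regular triple. Equation (10) holds for each of its orderings. It reduces to $f_1(w_k)+f_2(w_i)=0$ for all $i\ne k$, where

$$
f_1(\zeta)=\frac{2(\kappa_1\zeta+\kappa_2)}{(s-2t)\zeta-\zeta^2-1},\qquad
f_2(\zeta)=\frac{2\zeta(\kappa_3+\kappa_4\zeta)}{(s-2t)\zeta-\zeta^2-1}.
$$

Thus $f_1$ takes the same value at three distinct points. It has degree at most two and vanishes at infinity, so $f_1=0$. Then $f_2$ has three distinct zeros, so $f_2=0$.

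All four $\kappa_j$ therefore vanish. This gives $\delta(\mathsf L_0)=\delta(\mathsf R_0)$, contrary to $\Delta\ne0$. ∎

*Proof of Theorem 1.* It remains to show that $q=\alpha\varepsilon+\beta$. Write $q_w=\sum_iq(w_i)$. We need two facts.

First, $Q\mathcal D\subset\mathcal D$. A term of Eq. (4) with diameter $d$ changes each gap by at most $d$. The number of such terms acting on a given configuration is bounded by a polynomial in $d$, and $\theta<\theta_1$.

Second, $(Q-q_w)\Psi_w\in\mathcal D$ for regular $w$. At a configuration with larger gap $G$, the terms of diameter at least $G-2$ contribute $O(\theta_1^G)$. The other terms keep that gap at least two, and they act separately on the magnons on its two sides. In this region, $\Psi_w$ is a linear combination of products of a pair eigenfunction $\Psi_{ij}$ and a plane wave with parameter $w_k$. By Eq. (8), these terms give $q_w\Psi_w+O(\theta_1^G)$.

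Consequently, $Q$ acts on the quotient $\mathcal D/(H-E)\mathcal D$. The class of $\delta_w$ satisfies

$$
Q[\delta_w]=q_w[\delta_w], \tag{12}
$$

because $(Q-q_w)\delta_w=(H-E)(Q-q_w)\Psi_w$.

Suppose that $q$ is not of the form $\alpha\varepsilon+\beta$. Regard $q$ and $\varepsilon$ as periodic functions of $k$, with $w=e^{ik}$. Then $1,\varepsilon',q'$ are linearly independent. Hence the analytic function

$$
J=\det\big(1,\varepsilon'(k_i),q'(k_i)\big)_{i=1,2,3}
$$

is not identically zero.

The triples on the unit torus with $(\Lambda,s)\in\mathcal U$ form an open set. This set is nonempty, since it contains $(-i,\zeta,-1/\zeta)$ for $|\zeta|=1$. Choose in it a regular triple with $\Delta\ne0$ and $J\ne0$.

Near this point, the real shell is a smooth curve along which $q_w$ has nonzero derivative. We can therefore choose four regular triples on the same shell, all with $\Delta\ne0$ and with four distinct values of $q_w$.

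By Lemma 2 and Eq. (12), their classes $[\delta_w]$ are nonzero eigenvectors with distinct eigenvalues. They are thus linearly independent. But they all lie in the span of the three classes $[\mathsf L_0],[\mathsf R_0],[\mathsf A]$, which is a contradiction. ∎

## IV. Absence of general quasi-local conserved charges

We now drop translation invariance and prove the main result.

**Theorem 2.** *Let $t>0$ and $\theta<1/(6\tau)$. Every conserved $\theta$-quasi-local charge of the Hamiltonian (1) has the form $\alpha H+\beta M$. In particular, this holds if $\|q_I\|_{\rm HS}\le C\rho^{|I|}$ with $\rho<1/(6\sqrt2\,\tau)$.*

### A. An estimate at the leftmost magnon

Fix $m\ge2$ and put $z=6\tau$. Define a bounded operator on the $m$-magnon Hilbert space by

$$
H_z(x,y)=z^{y_1-x_1}H(x,y).
$$

Decompose a vector as $\varphi=(\varphi_g)_{g\ge0}$ according to the first gap $g=x_2-x_1-1$. Each $\varphi_g$ belongs to the space $\mathcal K$ of square-summable functions of $x_2<\dots<x_m$.

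**Lemma 3.** *Let $E\in\mathbb C$, and let $\varphi^{(k)}$ be unit vectors with $(H_z-E)\varphi^{(k)}\to0$. Then $\varphi^{(k)}_g\to0$ for every fixed $g$.*

*Proof.* On $\mathcal K$, let $p$ be the projector onto $x_3=x_2+1$, with $p=0$ if $m=2$. Define

$$
(Bf)(x_2,x_3,\dots)=f(x_2-1,x_3,\dots),\qquad W=(1+p)B,\qquad V=2t-\sigma p .
$$

Then $\|B\|\le1$ and $\|V\|\le2\tau$.

Let $H'$ be the Hermitian operator on $\mathcal K$ that consists of the hops of magnons $3,\dots,m$ and the diagonal energy for $g\ge2$. Put $D=H'-E$. By the rules of Sec. II A, the components of $(H_z-E)\varphi$ are

$$
\begin{aligned}
g=0:&\quad (D-V)\varphi_0-(2z^{-1}+B^\dagger p)\varphi_1,\\
g=1:&\quad (D+\sigma)\varphi_1-(2z+pB)\varphi_0-(z^{-1}+W^\dagger)\varphi_2,\\
g\ge2:&\quad D\varphi_g-(z+W)\varphi_{g-1}-(z^{-1}+W^\dagger)\varphi_{g+1}.
\end{aligned} \tag{13}
$$

We first show that

$$
2|\langle f,Wf\rangle|\le\tfrac4{\sqrt3}\|f\|^2. \tag{14}
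$$

This is clear for $m=2$. For $m\ge3$, let $f_j$ be the norm of the part of $f$ with second gap $j$. The left side is at most $4f_0f_1+2\sum_{j\ge1}f_jf_{j+1}$. Equation (14) follows by adding the inequalities

$$
4f_0f_1\le\tfrac4{\sqrt3}f_0^2+\sqrt3f_1^2,\qquad 2f_jf_{j+1}\le\tfrac1{\sqrt3}f_j^2+\sqrt3f_{j+1}^2\quad(j\ge1).
$$

Extend the last line of Eq. (13) to all $g\in\mathbb Z$. This defines an operator on $\ell^2(\mathbb Z;\mathcal K)$,

$$
\mathcal N=(H'-WU-W^\dagger U^\dagger)-E-zU-z^{-1}U^\dagger,\qquad (U\xi)_g=\xi_{g-1}.
$$

The expression in parentheses is Hermitian and commutes with the unitary $U$. So $\mathcal N$ is normal, and $\|\mathcal N\xi\|=\|\mathcal N^\dagger\xi\|$.

Suppose that $\xi_g=0$ for $g<g_0$. At $g_0-1$, the components of $\mathcal N\xi$ and $\mathcal N^\dagger\xi$ are $-(z^{-1}+W^\dagger)\xi_{g_0}$ and $-(z+W^\dagger)\xi_{g_0}$. Normality and Eq. (14) therefore give

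$$
\sum_{g\ge g_0}\|(\mathcal N\xi)_g\|^2\ge\|(z+W^\dagger)\xi_{g_0}\|^2-\|(z^{-1}+W^\dagger)\xi_{g_0}\|^2\ge\gamma\|\xi_{g_0}\|^2, \tag{15}
$$

where $\gamma=(z-z^{-1})(z+z^{-1}-4/\sqrt3)$. With $u=1/\tau\in(0,1]$,

$$
\frac\gamma{\tau^2}=\Big(6-\frac{u^2}6\Big)\Big(6+\frac{u^2}6-\frac{4u}{\sqrt3}\Big).
$$

Both factors are positive and decrease in $u$. Evaluating at $u=1$ gives $\gamma>22.5\,\tau^2$, and hence $\sqrt\gamma>4.74\,\tau$.

Pass to any subsequence along which all the limits $\rho_g=\lim_k\|\varphi_g^{(k)}\|$ exist. We apply Eq. (15) to three choices of $\xi$, omitting terms whose norm tends to zero.

*(i)* Take $\xi_g=\varphi_g$ for $g\ge1$, and zero otherwise. On $g\ge1$, the only surviving component is

$$
(\mathcal N\xi)_1=(2z+pB)\varphi_0-\sigma\varphi_1 .
$$

Hence $\sqrt\gamma\,\rho_1\le(2z+1)\rho_0+|\sigma|\rho_1$. Since $|\sigma|=\tau(1-u^2)$, we obtain

$$
\rho_1\le y\rho_0,\qquad y=\frac{12+u}{3.74+u^2}.
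$$

For $0<u\le1$, we have $y\le3.3$ and $uy\le13/4.74<2.75$.

*(ii)* Take the same $\xi$, except that $\xi_0=2\varphi_0$. The factor two cancels the term proportional to $z$. On $g\ge0$, the surviving components are

$$
(\mathcal N\xi)_1=-(2+p)B\varphi_0-\sigma\varphi_1,\qquad
(\mathcal N\xi)_0=2V\varphi_0+\big(3z^{-1}-B^\dagger(1-p)\big)\varphi_1 .
$$

Equation (15) gives

$$
4\gamma\rho_0^2\le(3\rho_0+|\sigma|\rho_1)^2+\big(4\tau\rho_0+(1+3/z)\rho_1\big)^2 .
$$

Divide by $\tau^2$ and use (i):

$$
90\rho_0^2\le\Big[\big(3u+3.3(1-u^2)\big)^2+(4+1.5\cdot2.75)^2\Big]\rho_0^2\le(16+67)\rho_0^2 .
$$

Thus $\rho_0=0$, and then $\rho_1=0$.

*(iii)* For $g_0\ge2$, let $\xi$ be the restriction of $\varphi$ to $g\ge g_0$. Equation (15) gives $\sqrt\gamma\,\rho_{g_0}\le(z+2)\rho_{g_0-1}$. By induction, every $\rho_g$ vanishes. ∎

### B. Charges that vanish on one magnon

**Lemma 4.** *A conserved $\theta$-quasi-local charge with $\Gamma_{1,0}=\Gamma_{0,1}=\Gamma_{1,1}=0$ is zero.*

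*Proof.* Suppose otherwise. Replacing $Q$ by $Q^\dagger$ if necessary, choose a nonzero block $F=\Gamma_{m,n}$ with $m\ge n$, taking $n$ minimal for this value of $m-n$. Then $m\ge2$.

By Eq. (5) and minimality, $F$ is the full matrix of $Q$ from $n$ magnons to $m$ magnons. Hence

$$
HF=FH,\qquad |F(x,y)|\le C\theta^{d(x\cup y)}. \tag{16}
$$

*Case 1: $n=0$.* The function $\psi(x)=F(x,\emptyset)$ satisfies $H\psi=0$. Let $\chi(x)=\max\{0,1-|x_1|/L\}$. Since $\psi$ decays in $d(x)$ uniformly in $x_1$,

$$
\langle\chi\psi,H\chi\psi\rangle=-\frac12\sum_{x,y}H(x,y)\big(\chi(x)-\chi(y)\big)^2\,\overline{\psi(x)}\psi(y)=O(1/L).
$$

Every term of Eq. (1) is nonnegative. Letting $L\to\infty$ shows that each term annihilates $\psi$. In particular,

$$
\psi(\cdots{\uparrow\uparrow\downarrow}\cdots)=t\,\psi(\cdots{\uparrow\downarrow\uparrow}\cdots).
$$

Moving the leftmost magnon $j$ sites to the left therefore multiplies $\psi$ by $t^{-j}$. It also increases $d(x)$ by $j$. So $|\psi(x)|\le C(t\theta)^j$ for every $j$, which forces $\psi=0$.

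*Case 2: $n\ge1$.* The operator $P=FF^\dagger$ is bounded, nonnegative and nonzero, and it commutes with $H$. For nonempty $y$,

$$
d(x\cup x'\cup y)\le d(x\cup y)+d(x'\cup y).
$$

Summing over $y$ gives $|P(x,x')|\le C\theta_1^{d(x\cup x')}$.

Define $P_z(x,y)=z^{y_1-x_1}P(x,y)$. Its entries are bounded by $C(z\theta_1)^{d(x\cup y)}$, and $z\theta_1<1$. The Schur test shows that $P_z$ is bounded. It also gives

$$
\|\Pi_{>R}P_z\|\to0\quad\text{as }R\to\infty, \tag{17}
$$

where $\Pi_{>R}$ projects onto configurations with first gap larger than $R$. The operators $P_z$ and $H_z$ commute.

Choose $x$ with $P(x,x)>0$. The weights cancel in diagonal elements, so

$$
(P_z^k)(x,x)=(P^k)(x,x)\ge P(x,x)^k
$$

by Jensen's inequality. Thus $P_z$ has positive spectral radius. A spectral point $\mu\ne0$ of maximal modulus is an approximate eigenvalue.

We next construct a joint approximate eigenvector, following Berberian [23]. Let both operators act on the Banach space of bounded sequences of vectors modulo null sequences. There, $P_z-\mu$ has a nonzero closed kernel, and $H_z$ preserves this kernel. The restriction of $H_z$ to it has an approximate eigenvalue $E$. Choosing representatives gives unit vectors with

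$$
(P_z-\mu)\varphi^{(k)}\to0,\qquad (H_z-E)\varphi^{(k)}\to0 .
$$

By Eq. (17), we can choose $R$ such that $\limsup_k\|\Pi_{>R}\varphi^{(k)}\|\le1/2$. By Lemma 3, the part of $\varphi^{(k)}$ with first gap at most $R$ tends to zero. This contradicts $\|\varphi^{(k)}\|=1$. ∎

### C. Proof of Theorem 2 and finite rings

*Proof of Theorem 2.* We first show that the three lowest blocks are automatically translation invariant.

The block $\Gamma_{1,0}$ is a bounded solution of $\nu\psi(x)=\psi(x+1)+\psi(x-1)$. It is therefore constant. The same applies to $\Gamma_{0,1}$.

For $\Gamma=\Gamma_{1,1}$, conservation reads

$$
\Gamma(x+1,y)+\Gamma(x-1,y)=\Gamma(x,y+1)+\Gamma(x,y-1).
$$

Hence $\Gamma(x+1,y+1)-\Gamma(x,y)$ is unchanged under $(x,y)\to(x-1,y+1)$. It tends to zero as $|x-y|\to\infty$, so it vanishes.

Lemma 4 now applies to the difference between $Q$ and its translate. Thus $Q$ is translation invariant. By Theorem 1, the three lowest blocks of $Q-\alpha H-\beta M$ vanish for suitable $\alpha,\beta$. A second application of Lemma 4 gives $Q=\alpha H+\beta M$. ∎

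A charge of range $k$ on a ring with $N>2k+4$ sites lifts to a periodic charge on the infinite chain. For these sizes, Theorem 2 therefore contains the bulk results for the Fredkin and deformed Fredkin chains in Refs. [12,13]. It also covers densities that depend on the system size and are only approximately conserved.

**Corollary.** *Let $Q_N$ be translation-invariant operators on rings of $N$ sites, with terms of length less than $N/2$. Assume Eq. (2) with $C$ and $\theta<1/(6\tau)$ independent of $N$. If $\|[H,Q_N]\|_{\rm HS}^2=o(N)$, then*

$$
\min_{\alpha,\beta,c}\|Q_N-\alpha H-\beta M-c\|_{\rm HS}^2=o(N).
$$

*Proof.* Every subsequence has a further subsequence along which all Pauli coefficients converge. Each fixed string occurs in $[H,Q_N]$ together with its $N$ translates, so its coefficient tends to zero. The limit is therefore conserved, and Theorem 2 identifies it as $\alpha H+\beta M$. Orthogonality of Pauli strings and dominated convergence give the claim along this subsequence. Since the first subsequence was arbitrary, the claim holds for the full sequence. ∎

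## V. Absence of boundary conserved charges

Consider the right end of an open chain, with sites $j\le0$ and

$$
H_{\rm op}=\sum_{j\le-2}H_j+h\,|{\uparrow}\rangle\langle{\uparrow}|_0 .
$$

The boundary term of Ref. [12] corresponds to $t=h=1$. A unit boundary projector added to the normalized projectors of the deformed chain corresponds to $h=\nu$. Reflection combined with spin reversal preserves Eq. (1), so it is enough to treat this end.

We allow charges $Q=Q_{\rm bulk}+Q_\partial$. Here $Q_{\rm bulk}$ is a translation-invariant series of the form (2), restricted to the half-line. The boundary part is $Q_\partial=\sum_Iq_I^\partial$, with $\|q^\partial_I\|\le C\theta^{|\min I|}$.

**Theorem 3.** *Let $h$ be real with $|t+h|\le6\tau$, and let $\theta<1/(6\tau)$. If $Q$ is conserved by $H_{\rm op}$, then $Q=\alpha H_{\rm op}+\beta M$. In particular, there is no nonzero conserved charge of the form $Q_\partial$.*

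The condition on $h$ includes $h=0$ and both choices above.

*Proof.* Translate each conservation equation far from the boundary. The contribution of $Q_\partial$ tends to zero, so $Q_{\rm bulk}$ is conserved on the infinite chain. By Theorem 2, we may subtract $\alpha H_{\rm op}+\beta M$ and assume that $Q=Q_\partial$.

Subtracting the constant $h$ from $H_{\rm op}$ gives the empty configuration zero energy, so Lemma 1 still applies. Suppose that $Q\ne0$, and choose a lowest block $F=\Gamma_{m,n}$ as in Lemma 4, now allowing $m=1$.

The entries of $F$ are bounded by a polynomial times $\theta^{|\min(x\cup y)|}$. Hence $FF^\dagger$ is nonzero and compact, and it commutes with $H_{\rm op}$. A finite-dimensional eigenspace of $FF^\dagger$ with nonzero eigenvalue contains an eigenvector $\psi$ of $H_{\rm op}$. Since $\psi$ lies in the range of $F$,

$$
|\psi(x)|\le C\theta_1^{|x_1|}. \tag{18}
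$$

Suppose that $m\ge2$. Then $\varphi=z^{-x_1}\psi$ is a square-summable eigenvector of the weighted operator $(H_{\rm op})_z$. The hopping rule is unchanged on the half-line if we set $n_1=0$. The diagonal energy changes by $-hn_0$, and by $-t$ when there is a peak on the last bond.

Equation (13) therefore remains valid, with $\mathcal K$ restricted to $x_m\le0$ and with these changes included in $H'$. The only further change occurs for $m=2$, where $V$ becomes $2t-t\,\delta_{x_2,0}$. We still have $\|V\|\le2\tau$. The proof of Lemma 3 then gives $\varphi=0$, a contradiction.

Suppose that $m=1$. The bulk recursion and Eq. (18) give $\psi(x)\propto r^{|x|}$, with $0<|r|\le\theta_1$ and $E=\nu-r-r^{-1}$. The equation at the last site is $t^{-1}-h-E=r$. It gives $r^{-1}=t+h$. This is impossible, because $|r^{-1}|>6\tau\ge|t+h|$. ∎

## VI. Conclusions and outlooks

We have extended the absence of local charges in the Fredkin and deformed Fredkin chains to charges of infinite range. Below the threshold $\theta=1/(6\tau)$, energy and magnetization are the only conserved charges. Translation invariance and $U(1)$ invariance of a charge follow from the proof. The same threshold excludes boundary charges for the standard boundary terms.

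The proof uses two properties of the model. Three-magnon scattering is diffractive for every $t>0$, which fixes the action of a charge on one magnon. The motion of the leftmost magnon then excludes every higher block, with constants independent of the magnon number.

Several questions remain open. We do not claim that the threshold is optimal, and we have not excluded tails with $1/(6\tau)\le\theta<1$. Reaching them would require stronger versions of Lemmas 2 and 4. The main difficulty is to control charges supported on weakly bound states of arbitrarily many magnons. We have also not treated the truncated chains of Ref. [12], most of which do not conserve the magnon number. The Motzkin chain is a natural next case for the present method.

## Appendix: Three-magnon equations and the Bethe defect

Let $f(x+1)=\Lambda f(x)$. With the convention $\mathsf L_{-1}=\mathsf R_{-1}=\mathsf A$, the rules of Sec. II A give

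$$
\begin{aligned}
(Hf)(a,b)&=(3\nu+\sigma\delta_{a0}+\sigma\delta_{b0})f(a,b)-f(a+1,b)-f(a,b+1)-X_{ab}-Y_{ab},\\
(Hf)(\mathsf L_b)&=(2t^{-1}+\nu+\sigma\delta_{b0})f(\mathsf L_b)-2f(0,b)-f(\mathsf L_{b+1})-f(\mathsf L_{b-1}),\\
(Hf)(\mathsf R_a)&=(2t^{-1}+\nu)f(\mathsf R_a)-2f(a,0)-f(\mathsf R_{a+1})-f(\mathsf R_{a-1}),\\
(Hf)(\mathsf A)&=2\nu f(\mathsf A)-f(\mathsf L_0)-f(\mathsf R_0)-2f(\mathsf B),\\
(Hf)(\mathsf B)&=2t^{-1}f(\mathsf B)-2f(\mathsf A),
\end{aligned}
$$

where

$$
X_{ab}=\begin{cases}f(a-1,b)+\Lambda^{-1}f(a-1,b+1),&a\ge1,\\2f(\mathsf L_b),&a=0,\end{cases}
$$

$$
Y_{ab}=\begin{cases}f(a,b-1)+\Lambda f(a+1,b-1),&b\ge1,\\2f(\mathsf R_a),&b=0.\end{cases}
$$

Equation (9) follows by inserting $e_w$ and using

$$
(s-2t-w_3-w_3^{-1})\lambda_{12}=(s-2t-w_1-w_1^{-1})\lambda_{23}=2 .
$$

Put $v_i=w_i-w_i^{-1}$, so that $c_{ji}-c_{ij}=v_j-v_i$. Summing the coefficients of $\mathsf L_0$ and $\mathsf R_0$ in Eq. (9) with the Bethe amplitudes gives

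$$
\Delta=\sum_{(ijk)\ \rm cyclic}(v_j-v_i)\lambda_{ij}\Big[(\sigma+w_k^{-1})c_{ki}c_{kj}-w_kc_{ik}c_{jk}\Big].
$$

Fix generic $w_1,w_2$ and let $w_3\to\infty$. For $i=1,2$,

$$
\lambda_{i3}\sim2/w_3,\qquad c_{3i}\sim w_3,\qquad c_{i3}\to\sigma+w_i .
$$

If $t\ne1$, then

$$
\Delta=\sigma(v_2-v_1)\lambda_{12}\,w_3^2+O(w_3).
$$

If $t=1$, then

$$
\Delta=\big[(v_2-v_1)\lambda_{12}(1-w_1w_2)-2w_1c_{21}+2w_2c_{12}\big]w_3+O(1).
$$

In this case $w_2c_{12}-w_1c_{21}=2\lambda_{12}(w_1-w_2)$, and the bracket equals

$$
\lambda_{12}(w_2-w_1)\Big(\frac1{w_1w_2}-w_1w_2-4\Big).
$$

The leading coefficient is nonzero in both cases. So $\Delta$ is a nonzero rational function, and it is nonzero on a dense open subset of the unit torus.
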